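\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Projection constants and the extension of H\"older maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1/2<\alpha<1$ we determine the exact order of the loss incurred when a Hilbert space valued $\alpha$-H\"older map is extended from a subset of an arbitrary metric space. It is
\[
\frac{n^{\alpha-\frac12}}{\log n}
\qquad\text{and}\qquad
\frac{(\log n)^{\alpha-\frac12}}{(\log\log n)^{\alpha+\frac12}}
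\]
for targets of dimension $n$ and for subsets with $n$ points, respectively. This answers two questions of Naor and Rabani. The main step is an averaging argument which bounds H\"older extension constants from below by relative projection constants. For $0<\alpha<1$ we also show that the $\alpha$-H\"older extension modulus of $\ell_\infty^n$ is $n^{\alpha/2+o(1)}$, and that the order $n^{\alpha/2}$ conjectured by Naor is too large by at least a factor $\log n$.
\end{abstract}

\maketitle

\section*{Introduction}

Projection constants are a classical source of obstructions to the extension of maps. If $E$ is a subspace of a finite dimensional normed space $X$, put
\[
\lam(E,X)=\min\big\{\|P\| : P\colon X\to E \text{ is a linear projection onto } E\big\}.
\]
Lindenstrauss \cite{Li} showed that no retraction of $X$ onto $E$ has Lipschitz constant below $\lam(E,X)$, and Johnson and Lindenstrauss \cite{JL} turned this into lower bounds for the extension of Lipschitz maps from finite sets. Our subject is the corresponding link for H\"older maps. The difficulty is that a nonzero linear map is not H\"older.

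Let $(M,\rho)$ be a metric space, $Z$ a Banach space and $0<\alpha\le1$. For $S\subset M$ and $f\colon S\to Z$ write
\[
\|f\|_\alpha=\sup_{s\ne s'}\frac{\|f(s)-f(s')\|}{\rho(s,s')^\alpha}.
\]
Let $\ee^\alpha(M,Z)$ be the infimum of all $K$ such that every such $f$, on every subset $S$, has an extension $F\colon M\to Z$ with $\|F\|_\alpha\le K\|f\|_\alpha$. If only sets with at most $n$ points are admitted, we write $\ee_n^\alpha(M,Z)$. The supremum of $\ee^\alpha(M,Z)$ over all Banach spaces $Z$ is denoted by $\ee^\alpha(M)$. Since $\ell_\infty$ contains every separable metric space, the choice $M=\ell_\infty$ imposes no geometric condition on the domain.

Two cases are classical. By Minty's theorem \cite{Mi}, $\ee^\alpha(\ell_\infty,\ell_2)=1$ for $\alpha\le1/2$. For $\alpha=1$, the number $\ee^1(\ell_\infty,\ell_2^n)$ is the projection constant of $\ell_2^n$ (see \cite{Ri}), which has order $\sqrt n$. Kalton \cite[Problem~11.3]{Ka} proposed the upper bound $n^{\alpha-1/2}$ for the exponents in between. In this range Naor and Rabani \cite{NR} proved that, up to constant factors,
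\begin{equation}\label{NR}
\begin{split}
\ee^\alpha(\ell_\infty,\ell_2^n)&\succ n^{\frac{2\alpha-1}{4\alpha}}+n^{\alpha^2-\frac12},\\
\ee_n^\alpha(\ell_\infty,\ell_2)&\succ(\log n)^{\frac{2\alpha-1}{4\alpha}}+\Big(\frac{\log n}{\log\log n}\Big)^{\alpha^2-\frac12}.
\end{split}
\end{equation}
They asked whether the right-hand sides can be replaced by $n^{\alpha-1/2}$ and $(\log n)^{\alpha-1/2}$ \cite[Questions~2 and~3]{NR}. To our knowledge \eqref{NR} has not been improved since.

There is a similar gap for general targets. Naor \cite{Na} proved that $\ee^1(\ell_\infty^n)$ has order $\sqrt n$, and that
\[
n^{\max\{\frac\alpha4,\ \frac\alpha2+\alpha^2-1\}}\prec\ee^\alpha(\ell_\infty^n)\prec n^{\frac\alpha2}.
\]
He conjectured that the upper bound is the true order.

We prove the following estimates, with constants depending only on $\alpha$ (Theorems~\ref{main-dim}, \ref{main-points} and~\ref{main-cube}):
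\begin{itemize}
\item[$\bullet$] $\displaystyle \ee^\alpha(\ell_\infty,\ell_2^n)\sim\frac{n^{\alpha-\frac12}}{\log n}$ \ for $\frac12<\alpha<1$,
\vspace{2mm}
\item[$\bullet$] $\displaystyle \ee_n^\alpha(\ell_\infty,\ell_2)\sim\frac{(\log n)^{\alpha-\frac12}}{(\log\log n)^{\alpha+\frac12}}$ \ for $\frac12<\alpha<1$,
\vspace{2mm}
\item[$\bullet$] $\displaystyle \frac{n^{\frac\alpha2}}{(\log n)^{1+\frac\alpha2}}\prec\ee^\alpha(\ell_\infty^n)\prec\frac{n^{\frac\alpha2}}{\log n}$ \ for $0<\alpha<1$.
\end{itemize}
\vspace{2mm}
So in all three problems the predicted exponent is correct, and it is strictly larger than the exponents of the earlier lower bounds. Nevertheless, the two questions of Naor and Rabani have negative answers and Naor's conjecture is false, in each case because of a logarithmic factor. For fixed $\alpha$, the first line also contains the bound proposed by Kalton. In the third line we do not determine the exact power of the logarithm.

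One step of our proof resembles the method by which Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite{DGMMM} compute projection constants of spaces of trigonometric and Dirichlet polynomials. Following Rudin \cite{Ru}, they average an arbitrary projection over a group of translations. The result is an invariant projection, whose norm is an integral over the group or, equivalently, a mean over long intervals. We average an arbitrary H\"older extension over translations, and obtain a linear projection.

For this we need a set on which the identity of $E$ becomes an $\alpha$-H\"older map. We record a vector $v\in E$ at all dyadic resolutions at once, by points $x_j\approx2^{-j}v$, and we give the $j$th record the weight $2^{j/\alpha}$. Then $v$ is an $\alpha$-H\"older function of its records. Conversely, random rounding turns any H\"older function of the records into a Lipschitz function of $v$, and each resolution contributes equally to the Lipschitz constant. The outcome is a general lower bound in terms of $\lam(E,X)$ (Theorem~\ref{lower}), which loses only the number of resolutions. A second averaging, this time over scales, shows that such a loss is unavoidable (Theorem~\ref{upper}).

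In the last section we compare the results with the Lipschitz case.

\section{Preliminaries}

All spaces are real. The closed unit ball of $X$ is $B_X$, the Euclidean norm is $|\cdot|$, and $t_+=\max\{t,0\}$. The norm of a measure is its total variation. From now on $0<\alpha<1$. We write $a\prec b$ or $b\succ a$ if $a\le Cb$ with a constant $C$ that depends only on $\alpha$, and $a\sim b$ if $a\prec b\prec a$. Further dependencies are shown as subscripts. In estimates containing $\log n$ or $\log\log n$ we assume $n\ge16$.

\subsection{Projection constants}

The Kadets--Snobar theorem \cite{KS} states that $\lam(E,X)\le\sqrt{\dim E}$.

Let $G$ be a compact abelian group with Haar measure $\mathrm m$, and let $\Gamma$ be a finite set of characters. The average over all translations of any projection of $C(G)$ onto $\operatorname{span}\Gamma$ is the convolution with $\sum_{\gamma\in\Gamma}\gamma$. Hence \cite[Theorem~2.1]{DGMMM}
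\begin{equation}\label{formula}
\lam\big(\operatorname{span}\Gamma,C(G)\big)=\int_G\Big|\sum_{\gamma\in\Gamma}\gamma\Big|\,d\mathrm m .
\end{equation}
We use this only for finite powers of $\Z_2$. There the characters are real, and the formula and its proof hold for real scalars.

The next two examples are classical. The first rests on Kashin's theorem \cite{Kas}, and the second goes back to Sobczyk \cite{So}.

\begin{proposition}\label{examples}
\begin{itemize}
\item[\rm(i)] For $1\le p\le2$ and $n\in\N$ there is a subspace $E\subset\ell_p^{2n}$, isomorphic to $\ell_2^n$ with an absolute constant, such that $\lam(E,\ell_p^{2n})\succ n^{\frac1p-\frac12}$.
\item[\rm(ii)] For $D=4^k$, $k\in\N$, there is a subspace $E\subset\ell_\infty^D$ with $\lam(E,\ell_\infty^D)\ge\sqrt D/4$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Kashin's theorem gives an $n$-dimensional subspace $E\subset\R^{2n}$ on which $|v|\le Cn^{-1/2}\|v\|_1$, with $C$ absolute. By H\"older's inequality, $\|v\|_p\sim n^{1/p-1/2}|v|$ on $E$. Every projection $P$ onto $E$ therefore satisfies
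\[
n=\tr P\le\sum_{i=1}^{2n}|Pe_i|\prec n\cdot n^{\frac12-\frac1p}\|P\| .
\]

(ii) Take $G=\Z_2^k\times\Z_2^k$, so that $C(G)=\ell_\infty^D$. Let $\Gamma$ consist of the characters $(x,y)\mapsto(-1)^{\langle a,x\rangle+\langle b,y\rangle}$ with $\langle a,b\rangle=1$ in $\Z_2$. For $(x,y)\ne0$,
\[
\sum_{\gamma\in\Gamma}\gamma(x,y)=\sum_{a,b}\frac{1-(-1)^{\langle a,b\rangle}}2\,(-1)^{\langle a,x\rangle+\langle b,y\rangle}=-\frac{\sqrt D}2\,(-1)^{\langle x,y\rangle}.
\]
Now apply \eqref{formula}.
\end{proof}

\subsection{Kernels}

Let $X$ be finite dimensional and $\tau\ge2$. A \emph{$\tau$-kernel} for $X$ is a Borel probability measure $\mu$ on $B_X$ such that
\[
\|\delta_h*\mu-\mu\|\le\tau\|h\|,\qquad h\in X .
\]
In the second part of the next result, the use of a Dirichlet eigenfunction follows \cite{Na}.

\begin{proposition}\label{kernels}
\begin{itemize}
\item[\rm(i)] If $\dim X=D$, then normalized Lebesgue measure on $B_X$ is a $2D$-kernel.
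\item[\rm(ii)] For $1\le p\le\infty$, the space $\ell_p^D$ has a $\tau$-kernel with $\tau=\pi D^{\max\{\frac1p,\frac12\}}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $\|h\|\le1$, the intersection $B_X\cap(h+B_X)$ contains $(1-\|h\|)B_X$, which has relative volume at least $1-D\|h\|$.

(ii) Let $\psi(u)=\prod_i\cos(\pi u_i/2)$ on $[-1,1]^D$, and $\psi=0$ elsewhere. This function is Lipschitz and $\|\psi\|_{L_2}=1$. Its partial derivatives are orthogonal in $L_2$ and have norm $\pi/2$. So
\[
\|\partial_h(\psi^2)\|_{L_1}\le2\|\partial_h\psi\|_{L_2}=\pi|h| .
\]
Rescale the probability density $\psi^2$ to the cube $D^{-1/p}[-1,1]^D\subset B_{\ell_p^D}$. The resulting measure satisfies $\|\delta_h*\mu-\mu\|\le\pi D^{1/p}|h|\le\tau\|h\|_p$.
\end{proof}

\subsection{Convexity and smoothness}

A Banach space $Z$ is \emph{$2$-uniformly convex with constant $c>0$} if
\begin{equation}\label{convex}
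\Big\|\frac{y+y'}2\Big\|^2\le\frac{\|y\|^2+\|y'\|^2}2-c\,\|y-y'\|^2,\qquad y,y'\in Z .
\end{equation}
Such spaces are reflexive. For Hilbert spaces $c=1/4$, and for $\ell_q$ with $1<q\le2$ one may take $c=(q-1)/4$. In the opposite direction, for $2\le k<\infty$,
\begin{equation}\label{smooth}
\frac{\|u+v\|_k^2+\|u-v\|_k^2}2\le\|u\|_k^2+(k-1)\|v\|_k^2,\qquad u,v\in\ell_k .
\end{equation}
Both inequalities for sequence spaces can be found in \cite{BCL}.

\section{Lower estimates}

Let $X$ be finite dimensional and $\Lambda\subset X$ closed. A \emph{rounding of $X$ to $\Lambda$ with constant $\kappa\ge1$} is a family $(\mu_u)_{u\in X}$ of Borel probability measures such that $\mu_u$ is supported in $\Lambda\cap(u+B_X)$ and
\begin{equation}\label{rounding}
\Big|\int g\,d\mu_u-\int g\,d\mu_{u'}\Big|\le\kappa\,\|g\|_\alpha\,\|u-u'\|
\end{equation}
for all $u,u'\in X$ and all $\alpha$-H\"older $g\colon X\to\R$. By duality, \eqref{rounding} then holds for $g$ with values in any finite dimensional normed space.

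All our lower bounds come from the following theorem.

\begin{theorem}\label{lower}
Let $X$ be a normed space of dimension $D$ which has a rounding to $\Lambda$ with constant $\kappa$. Let $E\ne\{0\}$ be a subspace of $X$, let $1\le p\le\infty$, and put $m=\lceil\log_2(32D^2)\rceil$. Then
\[
\ee^\alpha\big(\ell_p^{m+1}(X),E\big)\ge\frac{\lam(E,X)}{12\,(m+1)\,\kappa}.
\]
Moreover, if $\Lambda$ is a lattice, then the same bound holds for $\ee^\alpha_N\big(\ell_p^{m+1}(X),E\big)$ with $N=|\Lambda\cap3B_X|^{m+1}$.
\end{theorem}

We prove it in the next subsection and then apply it to the two examples of Proposition~\ref{examples}.

\subsection{Averaging extensions}

The additive group $E$ acts on maps $\Psi\colon X\to E$ by
\[
(T_v\Psi)(u)=\Psi(u+v)-v .
\]
The linear maps fixed by this action are exactly the projections onto $E$. Since $E$ is not compact, we replace the Haar integral of Rudin's method by the mean over a large ball. Linearization statements of the following kind are well known \cite{Li,JL,Bo}.

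\begin{proposition}\label{average}
Let $E$ be an $n$-dimensional subspace of a finite dimensional normed space $X$. Let $\Psi\colon X\to E$ be $L$-Lipschitz, and suppose that $\|\Psi(v)-v\|\le b$ for all $v\in RB_E$, where $R>4nb$. Then $\lam(E,X)\le2L$.
\end{proposition}

\begin{proof}
Convolution with a smooth probability density of small support keeps the bound $L$ and increases $b$ arbitrarily little. So we may assume that $\Psi$ is smooth. Let $\nu$ be normalized Lebesgue measure on $RB_E$. The derivative at $0$ of $\int T_v\Psi\,d\nu(v)$ is the linear map
\[
A=\int\Psi'(v)\,d\nu(v)\colon X\to E ,
\]
and $\|A\|\le L$. For $w\in B_E$ we have
\[
Aw-w=\lim_{t\downarrow0}\frac1t\int\big(\Psi(v)-v\big)\,d(\delta_{tw}*\nu-\nu)(v).
\]
Proposition~\ref{kernels}(i), applied to $E$, gives $\|\delta_{tw}*\nu-\nu\|\le2nt/R$. On the support of this measure the integrand has norm at most $b+(L+1)t$. Hence $\|Aw-w\|\le2nb/R\le1/2$. It follows that $(A|_E)^{-1}A$ is a projection onto $E$ of norm at most $2L$.
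\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Equip $X^{m+1}$ with the norm
\[
\|x\|_*=\big\|\big(2^{j/\alpha}\|x_j\|\big)_{j=0}^m\big\|_p ,
\]
which makes it isometric to $\ell_p^{m+1}(X)$. We say that $x=(x_0,\dots,x_m)\in\Lambda^{m+1}$ \emph{represents} a vector $v\in2^mB_E$ if
\[
\|x_j-2^{-j}v\|\le1,\qquad j=0,\dots,m .
\]
Let $V$ be the set of all $x$ which represent at least one such vector.

We claim that if $x$ represents $v$ and $y$ represents $w$, then for every $r\ge1$
\begin{equation}\label{records}
\|x-y\|_*\le r\quad\Longrightarrow\quad\|v-w\|\le6r^\alpha .
\end{equation}
Choose an integer $j\ge0$ with $r^\alpha\le2^j\le2r^\alpha$. If $j\le m$, then $\|x_j-y_j\|\le2^{-j/\alpha}r\le1$, and so $\|v-w\|\le3\cdot2^j$. If $j>m$, then $\|v-w\|\le2^{m+1}\le2^j$. This proves \eqref{records}.

Let $S$ be a maximal subset of $V$ whose points have mutual distances at least $1$. For each $s\in S$ choose a vector $f(s)$ represented by $s$. By \eqref{records}, the map $f\colon S\to E$ satisfies $\|f\|_\alpha\le6$. Let $F\colon X^{m+1}\to E$ be any extension of $f$, and put $K=\|F\|_\alpha$. It suffices to show that
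\begin{equation}\label{goal}
\lam(E,X)\le2(m+1)\kappa K .
\end{equation}
If $K>D$, this follows from the Kadets--Snobar theorem. So assume $K\le D$, and define $\Psi\colon X\to E$ by
\[
\Psi(u)=\int F\,d\big(\mu_u\otimes\mu_{u/2}\otimes\dots\otimes\mu_{u/2^m}\big).
\]

As a function of the single variable $x_j\in X$, the map $F$ has H\"older constant at most $2^jK$. This bound survives integration in the other variables. By \eqref{rounding}, replacing the factor $\mu_{u/2^j}$ by $\mu_{u'/2^j}$ changes the integral by at most
\[
\kappa\cdot2^jK\cdot2^{-j}\|u-u'\|=\kappa K\|u-u'\| .
\]
Replacing the factors one at a time, we see that $\Psi$ is $(m+1)\kappa K$-Lipschitz.

Now let $v\in2^mB_E$. The measure defining $\Psi(v)$ is carried by points $x$ which represent $v$. For each of them there is $s\in S$ with $\|x-s\|_*\le1$, and \eqref{records} gives
\[
\|F(x)-v\|\le\|F(x)-F(s)\|+\|f(s)-v\|\le K+6\le7D .
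\]
Hence $\|\Psi(v)-v\|\le7D$. Since $2^m>28D^2$, Proposition~\ref{average} yields \eqref{goal}.

Finally, every $x\in V$ satisfies $\|x_m\|\le2$ and $\|x_j-2x_{j+1}\|\le3$ for $j<m$. If $\Lambda$ is a lattice, these $m+1$ vectors belong to $\Lambda\cap3B_X$, and they determine $x$. So $|S|\le|V|\le N$.
\end{proof}

\subsection{Extension constants -- lower bounds}

\subsubsection{{\bf Case I}}
For Euclidean targets we round to the integer lattice. This also keeps the number of points small.

\begin{corollary}\label{lower-hilbert}
We have
\[
\ee^\alpha(\ell_1,\ell_2^n)\succ\frac{n^{\alpha-\frac12}}{\log n}
\qquad\text{and}\qquad
\ee_N^\alpha(\ell_1,\ell_2)\succ\frac{(\log N)^{\alpha-\frac12}}{(\log\log N)^{\alpha+\frac12}} .
\]
\end{corollary}

\begin{proof}
Let $D=2n$, and let $X$ be $\R^D$ with the norm $\|u\|=\frac1D\sum_i|u_i|$, an isometric copy of $\ell_1^D$. Round the coordinates of $u$ independently: replace $u_i$ by $\lfloor u_i\rfloor+1$ with probability $u_i-\lfloor u_i\rfloor$, and by $\lfloor u_i\rfloor$ otherwise. The law $\mu_u$ of the result is supported in $\Z^D\cap(u+B_X)$.

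The function $u\mapsto\int g\,d\mu_u$ is continuous and piecewise affine in each coordinate. Its slope in the $i$th coordinate is an average of differences $g(z+e_i)-g(z)$, so it has modulus at most $D^{-\alpha}\|g\|_\alpha$. Thus \eqref{rounding} holds with $\kappa=D^{1-\alpha}$.

Take $E$ from Proposition~\ref{examples}(i) with $p=1$, and apply Theorem~\ref{lower} with $p=1$. The space $\ell_1^{m+1}(X)$ embeds isometrically into $\ell_1$, and $E$ is uniformly isomorphic to $\ell_2^n$. Hence
\[
\ee^\alpha(\ell_1,\ell_2^n)\succ\frac{\sqrt n}{n^{1-\alpha}\log n}=\frac{n^{\alpha-\frac12}}{\log n}.
\]

Moreover, $|\Z^D\cap3B_X|\le2^D\binom{4D}{D}\le2^{5D}$. So the same bound holds for $\ee^\alpha_N(\ell_1,\ell_2^n)$ whenever $N\ge2^{10n(m+1)}$. It then holds for $\ee^\alpha_N(\ell_1,\ell_2)$, because $\ell_2^n$ is $1$-complemented in $\ell_2$. For large $N$, the largest admissible $n$ satisfies $n\sim\log N/\log\log N$, which gives the second estimate. For bounded $N$ there is nothing to prove, as extension constants are at least $1$.
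\end{proof}

\subsubsection{{\bf Case II}}
For the cube we round by convolution. The following estimate is a variant of Begun's smoothing lemma \cite{Be}.

\begin{proposition}\label{begun}
If $\mu$ is a $\tau$-kernel for $X$, then $\mu_u=\delta_u*\mu$ is a rounding of $X$ to $X$ with constant $2\tau^{1-\alpha}$.
\end{proposition}

\begin{proof}
Let $\|g\|_\alpha\le1$, put $\tilde g(u)=\int g\,d\mu_u$, and write $\Delta_hg=g(\cdot+h)-g$. Let $N\in\N$ and $\|h\|=1/(N\tau)$. For $0\le i\le N$ we have $|\Delta_{ih}g|\le\tau^{-\alpha}$. Consequently
\[
|\Delta_{Nh}\tilde g|\le\tau^{-\alpha}
\qquad\text{and}\qquad
|\Delta_h\Delta_{ih}\tilde g|\le\tau^{-\alpha}\,\|\delta_h*\mu-\mu\|\le\tau^{1-\alpha}\|h\| .
\]
The identity
\[
\Delta_h\tilde g=\frac1N\Delta_{Nh}\tilde g-\frac1N\sum_{i=0}^{N-1}\Delta_h\Delta_{ih}\tilde g
\]
now gives $|\Delta_h\tilde g|\le2\tau^{1-\alpha}\|h\|$. Since $N$ is arbitrary and $\tilde g$ is continuous, $\tilde g$ is $2\tau^{1-\alpha}$-Lipschitz.
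\end{proof}

\begin{corollary}\label{lower-cube}
We have
\[
\ee^\alpha(\ell_\infty^n)\succ\frac{n^{\frac\alpha2}}{(\log n)^{1+\frac\alpha2}} .
\]
\end{corollary}

\begin{proof}
Let $X=\ell_\infty^D$ with $D=4^k$, and take $E$ from Proposition~\ref{examples}(ii). By Propositions~\ref{kernels}(ii) and~\ref{begun}, $X$ has a rounding with $\kappa\prec D^{(1-\alpha)/2}$. Theorem~\ref{lower} with $p=\infty$ gives
\[
\ee^\alpha\big(\ell_\infty^{(m+1)D},E\big)\succ\frac{D^{\frac\alpha2}}{\log D}.
\]
For large $n$, choose the largest $D=4^k$ with $(m+1)D\le n$. Then $D\sim n/\log n$.
\end{proof}

\section{Upper estimates}

An approximation of $f$ at a single scale is typically at its worst only for pairs of points at one particular distance. Different scales have different worst distances. The mean of $m$ approximations is therefore $m$ times better than each of them. The next theorem makes this precise.

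\begin{theorem}\label{upper}
Let $(M,\rho)$ be a metric space, $S\subset M$ nonempty, $Z$ a Banach space, and $f\colon S\to Z$ with $\|f\|_\alpha\le1$. Let $m\in\N$ and $\omega\colon[0,\infty)\to[0,\infty)$. Suppose that for every $j\in\Z$ we are given a set $S_j\subset S$ and a map
\[
F_j\colon U_j=\{x\in M:\rho(x,S_j)<2^j\}\to Z
\]
such that
\begin{itemize}
\item[\rm(a)] every $s\in S$ belongs to $S_j$ for all but at most $m$ indices $j$;
\item[\rm(b)] $\|F_j(x)-f(s)\|\le21\max\{2^j,\rho(x,s)\}^\alpha$ for $x\in U_j$ and $s\in S$;
\item[\rm(c)] $\|F_j(x)-F_j(x')\|\le2^{j\alpha}\,\omega\big(2^{-j}\rho(x,x')\big)$ for $x,x'\in U_j$ with $\rho(x,x')<2^j$.
\end{itemize}
Then $f$ has an extension $F\colon M\to Z$ with
\[
\|F\|_\alpha\prec4^m+\frac\Omega m,
\qquad\text{where}\quad
\Omega=\sup_{t>0}\ \sum_{j\in\Z}\frac{\omega(2^{-j}t)}{(2^{-j}t)^\alpha}.
\]
\end{theorem}

After the proof we construct the maps $F_j$ for uniformly convex targets, and then deduce our main results.

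\subsection{Averaging over scales}

\begin{proof}[Proof of Theorem~\ref{upper}]
On the closure of $S$, let $F$ be the continuous extension of $f$. Put $\delta(x)=\rho(x,S)$ and $R=2^{2m+3}$. Let $\eta\colon\R\to[0,1]$ be the $1$-Lipschitz function which equals $1$ on $[2,2m+2]$ and vanishes outside $(1,2m+3)$. For $\delta(x)>0$ define
\[
\chi_j(x)=\eta\big(j-\log_2\delta(x)\big)\,\big(1-2^{-j}\rho(x,S_j)\big)_+ ,
\]
with $\chi_j=0$ if $S_j$ is empty. If $\chi_j(x)>0$, then
\begin{equation}\label{support}
x\in U_j\qquad\text{and}\qquad2\delta(x)<2^j<R\,\delta(x).
\end{equation}

Choose $s\in S$ with $\rho(x,s)\le2\delta(x)$. The first factor of $\chi_j(x)$ equals $1$ for at least $2m$ indices, and all of these satisfy $2^j\ge4\delta(x)$. By (a), $s\in S_j$ for at least $m$ of them, and then $\chi_j(x)\ge1/2$. So $\sum_j\chi_j(x)\ge m/2$. We put
\[
w_j(x)=\frac{\chi_j(x)}{\sum_i\chi_i(x)}\le\frac2m,
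\qquad
F(x)=\sum_jw_j(x)F_j(x),
\]
where terms of weight zero are omitted. By (b) and \eqref{support},
\begin{equation}\label{near}
\|F(x)-f(s)\|\le21R\,\rho(x,s)^\alpha,\qquad x\in M,\ s\in S .
\end{equation}

Fix $x\ne x'$, put $t=\rho(x,x')$, and assume that $\delta:=\delta(x)\ge\delta(x')$. If $\delta\le2t$, there is $s\in S$ with $\rho(x,s)\le3t$ and $\rho(x',s)\le4t$. Then \eqref{near} gives $\|F(x)-F(x')\|\prec Rt^\alpha$.

Now let $\delta>2t$. Then $\delta(x')>\delta/2$ and $|\log_2\delta(x)-\log_2\delta(x')|\le3t/\delta$. By \eqref{support}, only indices with $\delta<2^j<R\delta$ contribute at $x$ or at $x'$. There are at most $2m+3\le5m$ of them, and each satisfies $|\chi_j(x)-\chi_j(x')|\le4t/\delta$. Hence
\[
\sum_j|w_j(x)-w_j(x')|\le\frac{2\sum_j|\chi_j(x)-\chi_j(x')|}{\sum_j\chi_j(x)}\le\frac{80\,t}{\delta}.
\]
Let $v_j=\min\{w_j(x),w_j(x')\}$, and take $s\in S$ with $\rho(x,s)\le2\delta$. Then
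\begin{align*}
F(x)-F(x')={}&\sum_jv_j\big(F_j(x)-F_j(x')\big)
+\sum_j\big(w_j(x)-v_j\big)\big(F_j(x)-f(s)\big)\\
&-\sum_j\big(w_j(x')-v_j\big)\big(F_j(x')-f(s)\big).
\end{align*}
By (c), the first sum has norm at most $2\Omega t^\alpha/m$. By (b), the other two together have norm at most $(80t/\delta)\cdot21(R\delta)^\alpha\prec Rt^\alpha$.
\end{proof}

\subsection{A smooth circumcentre}

The classical proofs of the theorems of Kirszbraun and Minty choose the value at a new point by minimizing a maximum of weighted distances. We replace this maximum by an $\ell_k$-norm. The two are comparable on vectors with $e^k$ coordinates, and the $\ell_k$-norm has the advantage of satisfying \eqref{smooth}.

\begin{proposition}\label{centre}
Let $Z$ be $2$-uniformly convex with constant $c$, let $(U,\rho)$ be a metric space, and let $k\ge2$. For $a$ in an index set $A$, let $z_a\in Z$ and let $\varphi_a\colon U\to[0,1]$ be $1$-Lipschitz. Put $A_x=\{a:\varphi_a(x)>0\}$, and suppose that for every $x\in U$
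\[
|A_x|\le e^k,\qquad\max_a\varphi_a(x)=1,\qquad\|z_a-z_{a'}\|\le1\ \text{ for }a,a'\in A_x .
\]
Then there is $\Phi\colon U\to Z$ such that $\|\Phi(x)-z_a\|\le2$ for all $a\in A_x$, and
\[
\|\Phi(x)-\Phi(x')\|\prec_c\min\big\{\sqrt t,\ \sqrt k\,t\big\}
\qquad\text{whenever }t=\rho(x,x')<1 .
\]
\end{proposition}

\begin{proof}
The function
\[
N_x(y)=\Big\|\big(\varphi_a(x)^2\,e^{\|y-z_a\|^2}\big)_{a}\Big\|_k
\]
is continuous, convex and coercive on the reflexive space $Z$. Let $\Phi(x)$ be a minimizer. Some $z_a$ with $a\in A_x$ lies within distance $1$ of $\Phi(x)$. Otherwise, moving $\Phi(x)$ to one of these points would strictly decrease every nonzero coordinate. Hence $\|\Phi(x)-z_a\|\le2$ for all $a\in A_x$.

Let $t=\rho(x,x')<1$, and write $y=\Phi(x)$, $y'=\Phi(x')$ and $d=\|y-y'\|$. An index with $\varphi_a(x)=1$ has $\varphi_a(x')\ge1-t>0$, so it lies in both $A_x$ and $A_{x'}$. Thus $d\le4$, which settles the case $t>1/2$.

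Let $t\le1/2$ and $\bar y=(y+y')/2$. Consider the following vectors, indexed by $A_x\cup A_{x'}$ and multiplied coordinatewise:
\[
\varphi=\big(\varphi_a(x)\big)_a,\qquad\varphi'=\big(\varphi_a(x')\big)_a,\qquad b=\big(e^{\|\bar y-z_a\|^2}\big)_a,
\]
\[
u=\tfrac12(\varphi^2+\varphi'^2)\,b,\qquad v=\tfrac12(\varphi^2-\varphi'^2)\,b .
\]
Since $\|\bar y-z_a\|\le4$, we have $\|b\|_k\le e^{16}(2e^k)^{1/k}\le e^{18}$. Also $u-\varphi\varphi'b=\frac12(\varphi-\varphi')^2b$. Therefore
\begin{equation}\label{uv}
\|u\|_k\ge\|\varphi\varphi'b\|_k\ge\tfrac12,\qquad\|v\|_k\le e^{18}t,\qquad\|u-\varphi\varphi'b\|_k\le e^{18}t^2 .
\end{equation}

By \eqref{convex} and the inequality between the arithmetic and geometric means,
\[
e^{cd^2}\varphi_a(x)\varphi_a(x')\,b_a\le\tfrac12\Big(\varphi_a(x)^2e^{\|y-z_a\|^2}+\varphi_a(x')^2e^{\|y'-z_a\|^2}\Big).
\]
We take $\ell_k$-norms and use that $y$ and $y'$ are minimizers:
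\begin{align*}
e^{cd^2}\|\varphi\varphi'b\|_k
&\le\tfrac12\big(N_x(y)+N_{x'}(y')\big)\le\tfrac12\big(N_x(\bar y)+N_{x'}(\bar y)\big)\\
&=\tfrac12\big(\|u+v\|_k+\|u-v\|_k\big)\le\|u\|_k+\min\big\{\|v\|_k,\ k\|v\|_k^2\big\}.
\end{align*}
In the last step, the first bound is the triangle inequality, and the second follows from \eqref{smooth} and $\|u\|_k\ge1/2$. Subtracting $\|\varphi\varphi'b\|_k$ and using \eqref{uv}, we get
\[
\tfrac12\,cd^2\le\big(e^{cd^2}-1\big)\|\varphi\varphi'b\|_k\prec t^2+\min\{t,kt^2\}\prec\min\{t,kt^2\}.\qedhere
\]
\end{proof}

For $\omega(t)=\min\{\sqrt t,\sqrt k\,t\}$ we have
\[
\frac{\omega(t)}{t^\alpha}=k^{\alpha-\frac12}\min\big\{(kt)^{\frac12-\alpha},(kt)^{1-\alpha}\big\}.
\]
If $1/2<\alpha<1$, the sum defining $\Omega$ is thus dominated by two geometric series, and
\begin{equation}\label{Omega}
\Omega\prec k^{\alpha-\frac12}.
\end{equation}

\subsection{Extension constants -- the main results}

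Given $T>1$, the integer $m(T)=\lceil\frac12\log_4T\rceil$ satisfies $4^{m(T)}\le4\sqrt T$ and $m(T)\succ\log T$. It will serve as $m$ in Theorem~\ref{upper}. In each of the three cases below we construct $F_j$ for a fixed $j$, and write $r=2^j$.

\subsubsection{{\bf Case I}}
We begin with finite dimensional targets.

\begin{theorem}\label{main-dim}
Let $1/2<\alpha<1$. If $Z$ has dimension $n$ and is $2$-uniformly convex with constant $c$, then $\ee^\alpha(M,Z)\prec_cn^{\alpha-1/2}/\log n$ for every metric space $M$. Moreover,
\[
\ee^\alpha(\ell_\infty,\ell_2^n)\sim\ee^\alpha(\ell_1,\ell_2^n)\sim\frac{n^{\alpha-\frac12}}{\log n}.
\]
\end{theorem}

\begin{proof}
Let $f\colon S\to Z$ with $\|f\|_\alpha\le1$, and take $S_j=S$. Let $A$ be a maximal subset of $f(S)$ whose points have mutual distances greater than $r^\alpha$. For $a\in A$ put
\[
T_a=\{s\in S:\|f(s)-a\|\le r^\alpha\},\qquad
\varphi_a(x)=\min\big\{1,\big(2-\rho(x,T_a)/r\big)_+\big\}.
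\]
The sets $T_a$ cover $S$, so $\max_a\varphi_a=1$ on $U_j$. If $x\in U_j$ and $a\in A_x$, then $\rho(x,T_a)<2r$, and hence
\begin{equation}\label{net}
\|a-f(s)\|\le r^\alpha+\big(2r+\rho(x,s)\big)^\alpha\le4\max\{r,\rho(x,s)\}^\alpha,\qquad s\in S .
\end{equation}
Taking $s$ with $\rho(x,s)<r$, we see that $A_x$ lies in a ball of radius $4r^\alpha$. Comparing volumes gives $|A_x|\le9^n\le e^{3n}$.

Apply Proposition~\ref{centre} to $(U_j,\rho/r)$, with $z_a=a/(8r^\alpha)$ and $k=3n$, and put $F_j=8r^\alpha\Phi$. Then $\|F_j(x)-a\|\le16r^\alpha$ for $a\in A_x$, so \eqref{net} gives condition (b) of Theorem~\ref{upper}. Condition (c) holds with $\omega$ a constant multiple of $\min\{\sqrt t,\sqrt k\,t\}$. By \eqref{Omega}, with $m=m(n^{\alpha-1/2})$, we obtain an extension satisfying
\[
\|F\|_\alpha\prec_c4^m+\frac{n^{\alpha-\frac12}}m\prec\frac{n^{\alpha-\frac12}}{\log n}.
\]
The lower bounds follow from Corollary~\ref{lower-hilbert}, since $\ell_1$ embeds isometrically into $\ell_\infty$.
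\end{proof}

\subsubsection{{\bf Case II}}
For a set with $n$ points, the choice $k\sim\log n$ is always possible. We gain more by using only those scales at which the set grows slowly. This selection of scales is due to Lee and Naor \cite{LN}.

\begin{theorem}\label{main-points}
Let $1/2<\alpha<1$. If $Z$ is $2$-uniformly convex with constant $c$, then for every metric space $M$
\[
\ee_n^\alpha(M,Z)\prec_c\frac{(\log n)^{\alpha-\frac12}}{(\log\log n)^{\alpha+\frac12}} .
\]
Moreover, for $1<q\le2$,
\[
\ee_n^\alpha(\ell_\infty,\ell_q)\sim_q\ee_n^\alpha(\ell_1,\ell_q)\sim_q\frac{(\log n)^{\alpha-\frac12}}{(\log\log n)^{\alpha+\frac12}} .
\]
\end{theorem}

\begin{proof}
Let $|S|\le n$ and $f\colon S\to Z$ with $\|f\|_\alpha\le1$. Put
\[
m=m\big((\log n)^{\alpha-\frac12}\big)\sim\log\log n,\qquad k=2+\frac{4\log n}m .
\]
Let $N(s,t)$ be the number of points of $S$ within distance $t$ of $s$, and define
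\[
S_j=\big\{s\in S:N(s,2^{j+4})\le e^kN(s,2^j)\big\}.
\]
For fixed $s$, the nonnegative numbers $\log\big(N(s,2^{j+4})/N(s,2^j)\big)$, $j\in\Z$, have sum $4\log|S|\le km$. At most $m$ of them exceed $k$, which is condition (a).

Let $A$ be a maximal subset of $S_j$ whose points have mutual distances greater than $2r$, and put
\[
\varphi_a(x)=\min\big\{1,\big(4-\rho(x,a)/r\big)_+\big\},\qquad z_a=\frac{f(a)}{8r^\alpha}.
\]
Let $x\in U_j$. Then $\rho(x,A)<3r$, so $\max_a\varphi_a(x)=1$. The points of $A_x$ have mutual distances less than $8r$, so $\|z_a-z_{a'}\|\le1$ on $A_x$. Choose $a_0\in A_x$ for which $N(a_0,r)$ is minimal. The closed balls of radius $r$ around the points of $A_x$ are disjoint, and they lie within distance $9r$ of $a_0$. Hence
\[
|A_x|\,N(a_0,r)\le N(a_0,16r)\le e^kN(a_0,r),
\]
that is, $|A_x|\le e^k$.

So Proposition~\ref{centre} applies to $(U_j,\rho/r)$, and we put $F_j=8r^\alpha\Phi$. For $s\in S$,
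\[
\|F_j(x)-f(s)\|\le16r^\alpha+\big(4r+\rho(x,s)\big)^\alpha ,
\]
which gives (b). Condition (c) holds as in Case~I. Theorem~\ref{upper} and \eqref{Omega} yield an extension with
\[
\|F\|_\alpha\prec_c4^m+\frac{k^{\alpha-\frac12}}m\prec\frac{(\log n)^{\alpha-\frac12}}{(\log\log n)^{\alpha+\frac12}} .
\]

For $q=2$ the lower bounds follow from Corollary~\ref{lower-hilbert}. For $1<q<2$, Khintchine's inequality shows that $\ell_q$ contains uniformly isomorphic, uniformly complemented copies of all finite dimensional Hilbert spaces. Hence $\ee_n^\alpha(\ell_1,\ell_q)\succ_q\ee_n^\alpha(\ell_1,\ell_2)$.
\end{proof}

\subsubsection{{\bf Case III}}
For finite dimensional domains no assumption on the target is needed. The approximation at a single scale is a convolution, in the spirit of \cite{JLS} and \cite{Na}. The logarithmic gain comes from Theorem~\ref{upper}.

\begin{theorem}\label{main-cube}
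Let $0<\alpha<1$. If the finite dimensional space $X$ has a $\tau$-kernel, then $\ee^\alpha(X)\prec\tau^\alpha/\log\tau$. In particular, $\ee^\alpha(X)\prec n^\alpha/\log n$ whenever $\dim X=n$. Moreover,
\[
\frac{n^{\frac\alpha2}}{(\log n)^{1+\frac\alpha2}}\prec\ee^\alpha(\ell_\infty^n)\prec\frac{n^{\frac\alpha2}}{\log n}.
\]
\end{theorem}

\begin{proof}
Let $\mu$ be a $\tau$-kernel, and let $f\colon S\to Z$ with $S\subset X$ and $\|f\|_\alpha\le1$. Take $S_j=S$. Fix a dense sequence in $S$, and let $\sigma(z)$ be its first term with $\|\sigma(z)-z\|<\dist(z,S)+r$. Then $\sigma$ is a Borel map with countably many values. For $x\in U_j$ put
\[
F_j(x)=\int f\big(\sigma(x+ru)\big)\,d\mu(u).
\]
For $u\in B_X$ we have $\|\sigma(x+ru)-x\|\le4r$, and this gives (b).

Let $x,x'\in U_j$ with $\|x-x'\|<r$, and choose $s\in S$ with $\|x-s\|<r$. The difference $F_j(x)-F_j(x')$ is the integral of $f\circ\sigma-f(s)$ against a signed measure of norm at most $\min\{2,\tau\|x-x'\|/r\}$. On the support of this measure the integrand has norm at most $6r^\alpha$. So (c) holds with $\omega(t)=6\min\{2,\tau t\}$. Since
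\[
\frac{\omega(t)}{t^\alpha}=6\tau^\alpha\min\big\{2(\tau t)^{-\alpha},(\tau t)^{1-\alpha}\big\},
\]
we have $\Omega\prec\tau^\alpha$. Theorem~\ref{upper} with $m=m(\tau^\alpha)$ proves the first assertion. The others follow from Proposition~\ref{kernels} and Corollary~\ref{lower-cube}.
\end{proof}

\section{Comparing with Lipschitz extension}

At the two endpoints of the range of Theorem~\ref{main-dim} no logarithm occurs:
\[
\ee^{1/2}(\ell_\infty,\ell_2^n)=1,\qquad\ee^1(\ell_\infty,\ell_2^n)\sim\sqrt n .
\]
Likewise $\ee^1(\ell_\infty^n)\sim\sqrt n$ by \cite{Na}. Thus the H\"older constants are of smaller order than interpolation between the endpoints suggests. Both halves of our argument reflect this. In the upper bound, one of the two geometric series behind \eqref{Omega} diverges at each endpoint, and averaging over scales gains nothing. In the lower bound, the records $x_1,\dots,x_m$ serve only to make $f$ H\"older at large distances. For $\alpha=1$ the record $x_0$ is enough, and the factor $m+1$ disappears.

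Projection constants nevertheless remain an obstruction. Theorem~\ref{lower} and Proposition~\ref{begun} show that, for every nonzero subspace $E$ of a $D$-dimensional space $X$ with a $\tau$-kernel,
\[
\ee^\alpha\big(\ell_p(X),E\big)\succ\frac{\lam(E,X)}{\tau^{1-\alpha}\log(2D)},\qquad1\le p\le\infty .
\]
This is the H\"older counterpart of Lindenstrauss's inequality $\ee^1(X,E)\ge\lam(E,X)$. For example, Propositions~\ref{examples}(i) and~\ref{kernels}(ii) give
\[
\ee^\alpha(\ell_p,\ell_2^n)\succ\frac{n^{\frac\alpha p-\frac12}}{\log n},\qquad1\le p<2,\quad\frac p2<\alpha<1 .
\]
The strengthening of Ball's extension theorem proposed in \cite[Section~1.2]{NR} would bound the left-hand side by a constant multiple of $n^{\alpha/p-1/2}$. The last estimate shows that this exponent cannot be lowered.

\end{document}
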